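# Groupoid models of minimal dimension for stably finite classifiable C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every unital stably finite classifiable C\*-algebra is the C\*-algebra of an untwisted principal étale groupoid whose unit space has dimension at most one and whose dynamic asymptotic dimension is at most one. There is a model on the Cantor set if and only if the algebra has real rank zero. There is a model of dimension at most one that is a factor of an AF groupoid if and only if $K_0$ is torsion-free.

## 1. Introduction

A *relation* is a second countable, locally compact, Hausdorff, principal étale groupoid $G$, viewed as an equivalence relation on its unit space $X$. It has *type $(d,e)$* if $\dim X\le d$ and its dynamic asymptotic dimension [GWY] satisfies $\operatorname{dad}G\le e$. It is a *model* of $A$ if its reduced, untwisted C\*-algebra $C^*(G)$ is isomorphic to $A$.

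Let $\mathcal C$ be the class of unital, separable, simple, infinite-dimensional, stably finite C\*-algebras that have finite nuclear dimension and satisfy the UCT.

### Previous results

- Haslehurst [H] constructs models of type $(1,0)$ when $K_0$ is a simple non-cyclic dimension group, $K_1$ is torsion-free, and the traces are the states of $K_0$. His models are *factors* of AF relations: images under continuous proper surjective homomorphisms that are bijective on range fibres. The factor map identifies the trace simplices.
- Putnam [P] models the same algebras on the Cantor set. Ala, Liao and Tikuisis [ALT] construct minimal Cantor relations whose $H_0$ is the direct sum of a non-cyclic simple dimension group and a subgroup of $\mathbb Q/\mathbb Z$. Deeley, Putnam and Strung [DPS] obtain further models with torsion by breaking orbits.
- Li [L1] gives twisted models for all of $\mathcal C$. His unit spaces have dimension at most $1$ when $K_0$ and $K_1$ are torsion-free, dimension $2$ when only $K_0$ has torsion, and dimension $3$ when $K_1$ has torsion. The twist is trivial when $K_0$ is torsion-free [L1, Corollary 1.8]. See also [L2].
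- Ivanov and Raad [IR] remove the twist for all stably finite classifiable algebras. They realize torsion in $K_0$ on complexes built from Moore spaces whose dimensions are multiples of Adams' periods, and they note that their realization is impossible on low-dimensional complexes. Their theorem states no dimension bound. Evington and Sibbel [ES] treat the purely infinite case.

### New results

**Theorem A.** *Let $A\in\mathcal C$ and $d\in\{0,1\}$. Then $A$ has a model of type $(d,e)$ if and only if it satisfies the corresponding condition below.*

| | $e=0$ | $e=1$ | $e\ge2$ |
|---|---|---|---|
| $d=0$ | $A$ is AF | real rank zero and $K_1(A)$ torsion-free | real rank zero |
| $d=1$ | $K_0(A)$ torsion-free | no condition | no condition |

The entry $(0,0)$ is classical, and the obstruction on $K_1$ in the entry $(0,1)$ comes from [BDGW]. The main new content is the existence of the models.

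**Theorem B.** *An algebra $A\in\mathcal C$ has a model $G$ with $\dim G^{(0)}\le1$ that is a factor of an AF relation $R$ if and only if $K_0(A)$ is torsion-free. In that case $R$ can be chosen minimal, and such that restriction of traces from $C^*(R)$ to $C^*(G)$ is an affine homeomorphism.*

Thus Haslehurst's realization theorem extends to arbitrary $K_1$, trace simplex and pairing, with no interpolation assumption on $K_0$. The remaining hypothesis is necessary. Unlike in [H], the inclusion cannot in general be an order isomorphism on $K_0$, since $K_0(A)$ need not be a dimension group.

**Corollary C.**

1. *The least dimension of the spectrum of a C\*-diagonal in $A\in\mathcal C$ is $0$ if $A$ has real rank zero and $1$ otherwise. It is attained with trivial twist.*
2. *The homology groups $(H_0,H_1)$ of minimal relations on the Cantor set with an invariant probability measure are exactly the pairs of countable abelian groups such that $H_0$ modulo torsion is neither $0$ nor $\mathbb Z$.*

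We do not treat non-unital algebras, or the types $(d,0)$ with $d\ge2$.

The key observation is that the universal odometer has K-theory $(\mathbb Q,\mathbb Z)$. Tensoring with it therefore acts as a suspension on torsion groups, without raising the dimension of the unit space. We use this to build non-minimal relations with many finite orbits that carry all the torsion (§3). We then make them minimal and prescribe the rest of the invariant (§4). That step adapts Goodearl's point evaluations [Go] and Elliott's mapping tori [El].

## 2. Tools

Write $K_i(G)=K_i(C^*(G))$. Let $[U]$ be the class of a compact open set $U\subset X$, and put $1_G=[X]$ when $X$ is compact. A finite orbit $O$ gives a representation $\operatorname{ev}_O$ on $\ell^2(O)$ and a rank map $\operatorname{rk}_O:K_0(G)\to\mathbb Z$.

### 2.1. Quoted results

**(Q1)** A relation of some type $(d,e)$ is amenable, and its C\*-algebra has finite nuclear dimension [GWY, Theorem 8.6, Corollary 8.25] and satisfies the UCT [Tu]. Closed invariant sets give short exact sequences, and the algebra is simple exactly when the relation is minimal [Si]. For compact $X$, tracial states correspond to invariant probability measures by restriction to $C(X)$.

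**(Q2)** Algebras in $\mathcal C$ are classified by $K_0$, $[1]$, $K_1$, the trace simplex $\Delta$, and the pairing $\rho:K_0\to\operatorname{Aff}\Delta$. See [STW, Theorems 2 and 3] for the statement and attributions.

**(Q3)** An algebra in $\mathcal C$ has real rank zero exactly when $\rho(K_0)$ is uniformly dense in $\operatorname{Aff}\Delta$ [Rø, §7].

**(Q4)** For a relation of type $(0,2)$, the canonical map $H_0\to K_0$ is injective and $H_1\cong K_1$. For type $(0,1)$, the group $H_1$ is torsion-free [BDGW, Theorems A and D].

**(Q5)** Let $\Delta$ be a Choquet simplex, $\mathcal D$ a countable torsion-free abelian group, and $\sigma:\mathcal D\to\operatorname{Aff}\Delta$ a homomorphism with dense range. Declare $x>0$ when $\sigma(x)$ is strictly positive. Then $\mathcal D$ is a simple dimension group, hence an inductive limit of groups $\mathbb Z^V$, with $V$ finite, along matrices with strictly positive entries [EHS].

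We also use the Künneth theorem and the Mayer–Vietoris sequence [Bl].

### 2.2. Dynamic asymptotic dimension

Let $K\subset G$ be compact and symmetric. A *$K$-path* is a finite sequence of distinct points whose consecutive pairs lie in $K$. Call $S\subset X$ *$K$-bounded* if the $K$-paths in $S$ have bounded length.

Finitely many bisections cover $K$. So this is equivalent to a bound on the sizes of the $K$-connected components of $S$, and to $K|_S$ generating a relatively compact subgroupoid. Thus $\operatorname{dad}G\le e$ means that, for every $K$, some $e+1$ open $K$-bounded sets cover $X$.

Closed sets may be used instead. Indeed, open covers can be shrunk to closed ones. Conversely, the $K$-paths with $N$ points form a compact subset of $X^N$, because the units are open in $G$. If this set misses $S^N$ with $S$ closed, it misses $U^N$ for some neighbourhood $U$ of $S$.

**Lemma 1.**

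(a) *If a continuous homomorphism $G\to G'$ is injective on each orbit, then $\operatorname{dad}G\le\operatorname{dad}G'$.*

(b) *The bound $\operatorname{dad}\le e$ passes to disjoint unions, increasing unions of open subrelations, and products with relations of dynamic asymptotic dimension zero.*

(c) *If $Y\subset X$ is closed and invariant, and $G|_Y$ and $G|_{X\setminus Y}$ have type $(d,e)$, then so does $G$.*

*Proof.* For (a) and for products, pull back covers. For unions, a compact set lies in finitely many of the pieces.

In (c), the bound on $\dim X$ follows from the countable closed sum theorem. Given $K$, choose closed $K$-bounded sets $S_0,\dots,S_e$ whose interiors cover $Y$. Choose $N$ such that their $K$-paths have fewer than $N$ points. Let $Z$ be the complement of the union of their interiors.

The set $K'=(K\cup\dots\cup K^N)|_Z$ is compact in $G|_{X\setminus Y}$. Hence $Z$ is a union of closed $K'$-bounded sets $Z_0,\dots,Z_e$. On a $K$-path in $S_i\cup Z_i$, the points in $Z_i$ form a $K'$-path, and the other points form runs shorter than $N$. So $S_i\cup Z_i$ is $K$-bounded. ∎

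### 2.3. Gluing and limits

Let $P$ and $G$ be relations on $W$ and $X$. A *morphism* $P\to G$ is a continuous action of $P$ on $X$, with proper anchor map $p:X\to W$, such that $(h,x)\mapsto(hx,x)$ is a continuous map $P\ltimes X\to G$.

This map is an open embedding, since both groupoids are étale and $P$ is principal. We obtain a \*-homomorphism
$$C^*(P)\to C^*(P\ltimes X)\subset C^*(G),$$
which is injective if $p$ is onto; compare [H, Proposition 2.1] and [L1]. Morphisms compose. A morphism to the full relation on a finite set amounts to identifying that set with a disjoint union of copies of finite $P$-orbits.

**Lemma 2.** *Let $G$ and $P$ have type $(d,e)$. Let $Y\subset X$ be closed and invariant, and let $\phi:P\to G|_Y$ be a morphism with anchor $p$. Then $L=G|_{X\setminus Y}\sqcup P$ can be topologized as a relation of type $(d,e)$ on the adjunction space $X\cup_pW$, with*
$$C^*(L)\cong\{(a,b)\in C^*(G)\oplus C^*(P):a|_Y=\phi(b)\}.$$
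*Morphisms from another relation to $G$ and to $P$ that induce the same morphism to $G|_Y$ combine to a morphism to $L$.*

*Proof.* The quotient map $X\sqcup W\to X\cup_pW$ is closed with compact fibres. So its target is second countable, locally compact and Hausdorff.

For $\beta\subset P$, let $\tilde\beta$ be its preimage in $P\ltimes Y\subset G|_Y$. Call open bisections $\alpha\subset G$ and $\beta\subset P$ *matched* if $\alpha\cap G|_Y=\tilde\beta$. Then $\alpha|_{X\setminus Y}\cup\beta$ is the graph of a homeomorphism between open subsets of $X\cup_pW$. These graphs are closed under products, inverses and intersections, and they include the identity of every open set.

They cover $L$. For arrows over $X\setminus Y$, take $\beta=\varnothing$. For $h\in P$, the range and source maps of $G$ are locally injective, and are injective on the compact set $\widetilde{\{h\}}$. That set therefore lies in an open bisection $\alpha_0$. By properness, $\tilde\beta\subset\alpha_0$ for all small open bisections $\beta\ni h$. Such a $\beta$ is matched with $\alpha_0\setminus(G|_Y\setminus\tilde\beta)$.

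The graphs thus form a basis making $L$ a relation, with the given topologies on its two pieces. Lemma 1(c) gives its type.

The evident actions of $L$ on $X$ and $W$ are morphisms to $G$ and $P$. They give a map from $C^*(L)$ to the pullback. It is the identity on the ideal $C^*(G|_{X\setminus Y})$ and on the quotient $C^*(P)$, so it is an isomorphism. For the last assertion, the two anchors glue, and each open bisection lifts to a matched pair. ∎

The next lemma is the untwisted form of the limit construction in [BL, L1].

**Lemma 3.** *Let $G_1\to G_2\to\cdots$ be morphisms with surjective anchors between relations of type $(d,e)$ on compact spaces $X_n$. Then $\varinjlim C^*(G_n)$ has a model of type $(d,e)$ on $X=\varprojlim X_n$.*

*Proof.* Each $G_n$ acts on $X$, and $G_n\ltimes X$ is open in $G_{n+1}\ltimes X$. Let $G$ be their union. We have $\dim X\le d$, and Lemma 1 gives $\operatorname{dad}G\le e$. The inductive limit embeds in $C^*(G)$. Its image contains $C(X)C_c(G_n)$, whose span is dense in $C^*(G_n\ltimes X)$, so the embedding is onto. ∎

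### 2.4. Blocks

Let $X$ be compact. An *enlargement* of $G$ is a relation on a compact topological disjoint union $X\sqcup U$ that restricts to $G$ on $X$ and whose orbits all meet $X$. It has the same type as $G$, by Morita invariance of dynamic asymptotic dimension [Bö, Theorem A]. Its finite orbits correspond to those of $G$, since finitely many bisections suffice to move $U$ into $X$.

We identify the K-groups through the full corner $C^*(G)$, and call the class $[U]\in K_0(G)$ *geometric*. These classes play the role of the permutation bundles in [IR].

Clopen subsets of $X$ have geometric classes. Sums of geometric classes are geometric, because two enlargements amalgamate to one on $X\sqcup U_1\sqcup U_2$. Its basic bisections are $\alpha^{-1}\beta$, where $\alpha,\beta$ are open bisections of either enlargement with range in $X$.

A *block* is a relation of some type $(d,e)$ on an infinite compact space such that:

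- **(B1)** the union of the finite orbits is dense;
- **(B2)** for each $x\in K_0(G)$, the class $x+n1_G$ is geometric for some, hence all large, $n$.

Enlargements of blocks are blocks, by amalgamation. So are disjoint unions of a block and a finite relation. Condition (B2) holds whenever clopen sets generate $K_0(G)$, since $-[U]+1_G=[X\setminus U]$.

In dimension zero we also need the following purity property.

**(P)** For every integer $m\ge0$, if $\operatorname{rk}_O(x)\in m\mathbb Z$ for all finite orbits $O$, then $x\in mK_0(G)+\operatorname{Tor}K_0(G)$.

## 3. The initial blocks

**Proposition 4.** *Let $T$ and $\Lambda$ be countable abelian groups, with $T$ torsion.*

(I) *There is a block of type $(1,1)$ with $K_0=T\oplus\mathbb Z1_G$ and $K_1=\Lambda$. If $T=0$, it can be taken of type $(1,0)$.*

(II) *There is a block of type $(0,2)$ satisfying (P), with $\operatorname{Tor}K_0=T$ and $K_1=\Lambda$. If $\Lambda$ is torsion-free, it can be taken of type $(0,1)$.*

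*Each of these blocks has a one-point orbit.*

### 3.1. Three ingredients

**Presentations.** Every countable abelian group is the cokernel of an injective matrix $M$ on $\mathbb Z^{(\mathbb N)}$ with nonnegative entries, each of whose rows and columns is nonzero and finitely supported. Here $(\mathbb N)$ denotes a countable direct sum.

To see this, take generators $g_1,g_2,\dots$ and a basis $r_1,r_2,\dots$ of the subgroup of relations. Use new generators $g_{i,l}$, $l\ge0$, with relations $g_{i,l}+g_{i,l+1}$. Add each $r_j$, rewritten with $g_{i,2j}$ for $g_i$ and $g_{i,2j+1}$ for $-g_i$. These relations are independent, and each generator occurs in at most three of them.

If the group is torsion, then $M\otimes\mathbb Q$ is bijective.

**Odometers.** Let $J=\mathbb Z\ltimes\widehat{\mathbb Z}$, where $\widehat{\mathbb Z}=\varprojlim\mathbb Z/n!$. Then $K_0(J)=\mathbb Q$ is generated by clopen sets, and $K_1(J)=\mathbb Z$ is generated by the implementing unitary $v$. For $J^2=J\times J$ we get
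$$K_0(J^2)=\mathbb Q\oplus\mathbb Z,\qquad K_1(J^2)=\mathbb Q^2.$$
The summand $\mathbb Z$ is generated by the Bott class of the subalgebra $C^*(\mathbb Z^2)$.

Each $g\in GL_2(\mathbb Z)$ is an automorphism of $J^2$ preserving this subalgebra. It therefore acts as $1\oplus\det g$ on $K_0$ and as $g$ on $K_1$.

For $k=1,2$ we have $\operatorname{dad}J^k\le k$. Indeed, colour $\mathbb Z$ periodically by long intervals in two colours, or $\mathbb Z^2$ periodically by a wall of large bricks in three colours. Then pull back along $\widehat{\mathbb Z}^k\to(\mathbb Z/n)^k$, where $n$ is a period.

**Finite approximations to the odometer.** Put $\Omega=\widehat{\mathbb Z}\times\{0,1,\dots,\infty\}^2$. Let $E$ be the relation generated by the partial homeomorphism
$$\theta(z,a,b)=(z+1,a+1,b-1),\qquad b\ge1.$$
Its restriction to the nowhere dense closed invariant set $\{a=b=\infty\}$ is $J$. The points with $a+b<\infty$ are dense and have finite orbits. By Lemma 1(a), $E^k$ has type $(0,k)$ for $k=1,2$.

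By Exel's exact sequence [Ex], $K_1(E)$ and $K_0(E)$ are the kernel and cokernel of
$$1-\theta_*:C(\{b\ge1\},\mathbb Z)\to C(\Omega,\mathbb Z).$$
Let $\chi_{ij}$ be the indicator of $\{a\ge i,\ b\ge j\}$. Then $C(\Omega,\mathbb Z)=\bigoplus_{i,j\ge0}C(\widehat{\mathbb Z},\mathbb Z)\chi_{ij}$. For $j\ge1$, the map $\theta_*$ carries summand $(i,j)$ isomorphically onto summand $(i+1,j-1)$. Hence
$$K_1(E)=0,\qquad K_0(E)=\bigoplus_{i\ge0}C(\widehat{\mathbb Z},\mathbb Z)\chi_{i0}.$$

The rank of $\sum h_i\chi_{i0}$ on the orbit of $(z,n,0)$ is $h_n(z)$ plus a sum of values of the $h_i$ with $i<n$. By induction on $n$, if all ranks are divisible by $m$, so are all the $h_i$. Thus $E$ satisfies (P). By Künneth, $K_1(E^2)=0$ and $K_0(E^2)=\bigoplus_{i,i'}C(\widehat{\mathbb Z}^2,\mathbb Z)$. Induction on $i+i'$ gives (P) for $E^2$ in the same way.

### 3.2. Five relations

Let $k\in\{0,1,2\}$, with $J^0$ a point. Let $D$ be a relation with dense finite orbits whose restriction to a nowhere dense closed invariant set $Y$ is $J^k$.

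Let $\Phi_{ij}$, for $i,j\in\mathbb N$, be finite lists of elements of $GL_k(\mathbb Z)$. Assume that each row and column has a finite, nonzero number of nonempty lists. Put $s_i=\sum_j|\Phi_{ij}|$ and define
$$\phi:\bigoplus_jC^*(J^k)\to\bigoplus_iM_{s_i}(C^*(J^k)),\qquad
\phi(a)_i=\operatorname{diag}\big(g(a_j)\big)_{j,\ g\in\Phi_{ij}}.$$
This comes from a morphism with proper surjective anchor. Lemma 2 gives a relation $L$, with dense finite orbits, such that
$$C^*(L)=\Big\{(f,a)\in\bigoplus_iM_{s_i}(C^*(D))\oplus\bigoplus_jC^*(J^k):f|_Y=\phi(a)\Big\}.$$
Its Mayer–Vietoris sequence is
$$\cdots\to K_*(L)\to K_*(D)^{(\mathbb N)}\oplus K_*(J^k)^{(\mathbb N)}
\xrightarrow{\operatorname{res}-\phi_*}K_*(J^k)^{(\mathbb N)}\xrightarrow{\partial}K_{*+1}(L)\to\cdots$$

In (a)–(c), the list $\Phi_{ij}$ consists of $M_{ij}$ copies of the identity.

**(a)** Take $k=0$, the trivial relation $D$ on $(0,1]$, $Y=\{1\}$, and $M$ presenting $\Lambda$. As $K_*(D)=0$, we obtain $L_a$ of type $(1,0)$ with $K_0=0$ and $K_1=\Lambda$.

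**(b)** Take $k=1$, $D=(0,1]\times E$, $Y=\{1\}\times\{a=b=\infty\}$, and $M$ presenting $T$. Again $K_*(D)=0$. The map $\phi_*$ is bijective on $K_0$, and injective with cokernel $T$ on $K_1$. We obtain $L_b$ of type $(1,1)$ with $K_0=T=\operatorname{im}\partial$ and $K_1=0$.

**(c)** Take $k=1$, $D=E$, and $M$ presenting $T$. We obtain $L_c$ of type $(0,1)$ with $K_1=0$ and an exact sequence
$$0\to T\to K_0(L_c)\to K_0(E)^{(\mathbb N)}\to0.$$
So its torsion subgroup is $T$, and it inherits (P) from $E$.

**(d)** Take $k=2$, $D=E^2$, and $M$ presenting $\Lambda$. Let $\omega\in SL_2(\mathbb Z)$ have order three, and let $\zeta=\operatorname{diag}(1,-1)$. Consider the lists
$$\ell_+=(1,\omega,\omega^2,\zeta,-\zeta),\qquad \ell_-=\zeta\ell_+.$$
In each list the matrices sum to zero. Their determinants sum to $+1$ and $-1$ respectively.

Let $\Phi_{ij}$ consist of $\delta_{ij}$ copies of the identity and $|M_{ij}-\delta_{ij}|$ copies of $\ell_\pm$, using the sign of $M_{ij}-\delta_{ij}$. Choose $i_1<i_2<\cdots$ with $i_j$ beyond all rows used in column $j$, and append both $\ell_+$ and $\ell_-$ to $\Phi_{i_jj}$. The matrix $S=(|\Phi_{ij}|)$ is then injective, since its columns end in distinct rows.

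Now $\phi_*$ is the identity on $K_1$. On $K_0=\mathbb Q^{(\mathbb N)}\oplus\mathbb Z^{(\mathbb N)}$ it is $S\oplus M$. The image of $\operatorname{res}$ is $\mathbb Q^{(\mathbb N)}\oplus0$. We obtain $L_d$ of type $(0,2)$ with
$$K_1(L_d)=\Lambda,\qquad K_0(L_d)\cong\{x\in K_0(E^2)^{(\mathbb N)}:\operatorname{res}x\in S\mathbb Q^{(\mathbb N)}\}.$$
This subgroup has torsion-free quotient, so $L_d$ inherits (P) from $E^2$. Since $M$ is injective, the image of $K_0(L_d)$ in $\bigoplus_jK_0(J^2)$ lies in $\mathbb Q^{(\mathbb N)}\oplus0$.

**Compact open sets generate $K_0(L_c)$ and $K_0(L_d)$.** In a zero-dimensional relation, compact open subsets of a closed invariant set $W$ lift to compact open sets. Exactness therefore gives the following principle.

(∗) Compact open sets generate $K_0(L)$ if they generate $K_0(L|_{W^c})$ and the image of $K_0(L)$ in $K_0(L|_W)$ lies in the subgroup generated by compact open sets.

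Let $E'$ be $E$ with $J$ removed. By Exel's sequence, $K_1(E')=0$ and compact open sets generate $K_0(E')$. By Künneth, they generate $K_0(E'\times E)$ and $K_0(J\times E')$. By (∗), they generate $K_0$ of $E^2$ with $J^2$ removed. Applying (∗) to the closed part $\bigsqcup_jJ^k$ of $L_c$ and of $L_d$ proves the claim.

**(e)** Suppose that $\Lambda\ne0$ is torsion-free. It embeds in $\mathbb R$, and with the induced order it is a dimension group. Choose a Bratteli diagram for it, with vertex sets $V_n$, incidence matrices $A_n$, path spaces $P_n$ for $n\le\infty$, and tail relation $R$.

Compactify the tree $\bigsqcup_nP_n\times\mathbb Z/n!$ by its boundary $P_\infty\times\widehat{\mathbb Z}$. For finite paths $p,q$ with the same endpoint and $m\in\mathbb Z$, consider the partial homeomorphism
$$(qw,z)\mapsto(pw,z+m),$$
where $w$ is finite or infinite. Two such maps that agree at a point agree near it, so they define a relation $L_e$.

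On the boundary, $L_e$ is $R\times J$. The remainder is discrete, with one finite orbit for each vertex of the diagram. So $L_e$ has dense finite orbits and type $(0,1)$. By (∗), clopen sets generate $K_0(L_e)$.

On $K_0$ of the discrete part, the rank map $K_0(L_e)\to\prod_n\mathbb Z^{V_n}$ is the inclusion of $\bigoplus_n\mathbb Z^{V_n}$. Hence the index map vanishes, and $K_1(L_e)=K_1(R\times J)=\Lambda$.

The rank vector $(x_n)$ of a class satisfies $x_{n+1}=(n+1)A_nx_n$ for large $n$, and it represents the image of that class in
$$K_0(R\times J)=\varinjlim\big(\mathbb Z^{V_n},(n+1)A_n\big).$$
Both assertions are immediate for cylinder sets and isolated points. Therefore the rank map is an isomorphism onto the group of all sequences that eventually satisfy this recursion. So $K_0(L_e)$ is torsion-free and (P) holds.

### 3.3. Proof of Proposition 4

Let $L^+$ be $L$ with a one-point orbit added at infinity. It has the same type as $L$, and $C^*(L^+)$ is the unitization of $C^*(L)$.

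For (II), take $(L_c\sqcup L_d)^+$. If $\Lambda$ is torsion-free, replace $L_d$ by $L_e$, or omit it if $\Lambda=0$. Clopen sets generate $K_0$, which gives (B2). Property (P) survives, because the rank at infinity reads off the coefficient of the unit.

For (I), take $G=(L_a\sqcup L_b)^+$, omitting $L_b$ if $T=0$. To prove (B2), it suffices to show that $t+1_G$ is geometric for $t\in T$.

The relation $G$ is the gluing associated with $B_1^+\to B_0^+\xleftarrow{\phi}B_2^+$, where, with $D$ as in (b),
$$B_1=C^*(L_a)\oplus\bigoplus_iM_{s_i}(C^*(D)),\quad B_0=\bigoplus_iM_{s_i}(C^*(J)),\quad B_2=\bigoplus_jC^*(J).$$
By (b), $t=\partial[w]$ for a diagonal unitary $w\in B_0^+$ with powers of $v$ in finitely many entries and $1$ elsewhere. This $w$ is the indicator of a compact open bisection. So $\operatorname{Ad}(\operatorname{diag}(1,w))\circ M_2(\phi)$ also comes from a morphism.

Glue the relations underlying $M_2(B_1^+)$ and $M_2(B_2^+)$ along this morphism. The result is an enlargement of $G$, with $G$ as its first diagonal corner. The second corner has the class of the module
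$$\{(f,a)\in B_1^+\oplus B_2^+:f|_Y=w\phi(a)\}.$$
By Milnor's description of the boundary map [Mi, §§2–3], that class is $1_G+\partial[w]$. The sign convention for $\partial$ is immaterial, as $T=-T$. ∎

## 4. Prescribing the invariant

Fix countable abelian groups $\Gamma$ and $\Lambda$, a nonempty metrizable Choquet simplex $\Delta$, a homomorphism $\rho:\Gamma\to\operatorname{Aff}\Delta$, and $u\in\Gamma$ with $\rho(u)=1$. Put $T=\operatorname{Tor}\Gamma$.

**Theorem 5.** *There is a minimal relation on an infinite compact space whose C\*-algebra has invariant $(\Gamma,u,\Lambda,\Delta,\rho)$. It can be chosen as follows.*

- *Case I (any data): of type $(1,1)$, and of type $(1,0)$ if $T=0$.*
- *Case II ($\rho(\Gamma)$ dense): of type $(0,2)$, and of type $(0,1)$ if $\Lambda$ is torsion-free.*

Fix the case and the desired type. All blocks in this section have that type.

### 4.1. Stages

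A *stage* consists of a block $G$ on $X$, finite orbits $O_1,\dots,O_k$, strictly positive weights $f_1,\dots,f_k\in\operatorname{Aff}\Delta$, a subgroup $H\subset K_0(G)$, and a homomorphism $\kappa:H\to\Gamma$. We require:

- **(S1)** $H$ contains $1_G$ and $\operatorname{Tor}K_0(G)$. Also $\kappa(1_G)=u$, and $\kappa$ identifies $\operatorname{Tor}K_0(G)$ with $T$.
- **(S2)** $H/T$ is finitely generated, and the $\operatorname{rk}_{O_i}$ generate $\operatorname{Hom}(H,\mathbb Z)$. Equivalently, $\mathbf r=(\operatorname{rk}_{O_i})_i$ induces a split injection $H/T\to\mathbb Z^k$.
- **(S3)** $\rho\kappa=\sum_if_i\operatorname{rk}_{O_i}$ on $H$.
- **(S4)** In Case I, $H=K_0(G)$ and $\kappa$ is injective. In Case II, $G$ satisfies (P), and there are $\gamma_i\in\Gamma$ with $f_i=\rho(\gamma_i)$ and $\kappa\equiv\sum_i\gamma_i\operatorname{rk}_{O_i}\pmod T$ on $H$.

Let $\#_O$ be counting measure on $O$. For $\tau\in\Delta$ put
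$$\mu^\tau=\sum_if_i(\tau)\#_{O_i}.$$
This is an invariant probability measure, by (S3) applied to $1_G$. Distances between measures are taken in the norm of $C(X)^*$.

Proposition 4 supplies a first stage with $K_1(G)=\Lambda$. Take $H=T\oplus\mathbb Z1_G$ and the one-point orbit with weight $1$, and put $\gamma_1=u$ in Case II.

**Lemma 6.** *Any finitely many finite orbits can be added to a stage, without changing $H$ or $\kappa$, while changing $\mu^\tau$ arbitrarily little, uniformly in $\tau$. In Case II one can also enlarge $H$ to contain any given finite subset of $K_0(G)$, and extend $\kappa$.*

*Proof.* For a new orbit $O$, write $\operatorname{rk}_O=\sum c_i\operatorname{rk}_{O_i}$ on $H$, with $c_i\in\mathbb Z$. Give $O$ a small strictly positive weight $f$, and replace $f_i$ by $f_i-c_if$. In Case II, use density to take $f=\rho(\gamma)$, and replace $\gamma_i$ by $\gamma_i-c_i\gamma$. This proves the first assertion.

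For the second, let $\tilde H$ consist of the classes with a nonzero multiple in the group generated by $H$ and the given set. By (P) with $m=0$, ranks separate $\tilde H/T$. This group has finite rank, so finitely many ranks separate it. Hence it is finitely generated and free.

The ranks generate $\operatorname{Hom}(\tilde H,\mathbb Z)$. Otherwise there would be a prime $p$ and $x\in\tilde H\setminus(p\tilde H+T)$ with all ranks divisible by $p$. By (P), $x\in py+T$ for some $y$. Then $y\in\tilde H$, a contradiction.

Add finitely many orbits whose ranks generate $\operatorname{Hom}(\tilde H,\mathbb Z)$. By (S2), $H/T$ is a direct summand of $\tilde H/T$, so $H$ has a free complement in $\tilde H$. Define $\kappa=\sum\gamma_i\operatorname{rk}_{O_i}$ on that complement. ∎

### 4.2. The inductive step

**Lemma 7.** *Suppose we are given a stage, $\varepsilon>0$, $a\in\Gamma$, and $g\in\operatorname{Aff}\Delta$ with $0<g<1$ pointwise. In Case II assume $g=\rho(a)$. Then there are a new stage, denoted with primes, and a morphism $\iota:G\to G'$ with anchor $p$, such that:*

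1. *$\iota_*$ is an isomorphism on $K_1$. On $K_0$, we have $\iota_*H\subset H'$, $\kappa'\iota_*|_H=\kappa$, $\iota_*(\ker\kappa)=0$ and $a\in\kappa'(H')$.*
2. *$p$ is onto, and the image of every $G'$-orbit contains every $O_i$.*
3. *For every $G'$-invariant probability measure $\nu$, the measure $p_*\nu$ is within $\varepsilon$ of some $\mu^\tau$.*
4. *$p_*\mu'^\tau=\mu^\tau$ for all $\tau$, and some continuous $h:X'\to[0,1]$ satisfies $\mu'^\tau(h)=g(\tau)$ for all $\tau$.*

*Proof.* Write $\mathbb Z^k=\mathbf r(H)\oplus Q$, and let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$.

**Step 1: multiplicities.** We define a finitely generated free abelian group $Z\supset\mathbb Z^k$, a pair $(\mathcal D,\sigma)$ as in (Q5), and a homomorphism $\lambda:Z\oplus\mathbb Ze_*\to\mathcal D$. They will satisfy $\sigma\lambda(e_i)=f_i$ and $\sigma\lambda(e_*)=g$.

*Case I.* Regard $H$ as a subgroup of $\Gamma$, and put $H'=H+\mathbb Za$. Let $Z=(H'/T)\oplus Q$, which contains $\mathbb Z^k$ through $\mathbf r(H)\cong H/T$. Extend $\mathbf r$ to the natural map $H'\to Z$. Choose a countable dense subgroup $\Theta\subset\operatorname{Aff}\Delta$ containing $g$, and put $\mathcal D=Z\oplus\Theta$. Define $\sigma$ by $\rho$ on $H'/T$, by $z\mapsto\sum z_if_i$ on $Q$, and by inclusion on $\Theta$. Then $\sigma(e_i)=f_i$ by (S3). Let $\lambda$ be the inclusion on $Z$, with $\lambda(e_*)=(0,g)$.

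*Case II.* Put $Z=\mathbb Z^k$ and $\mathcal D=\Gamma/T$, with $\sigma$ induced by $\rho$. Let $\lambda(e_i)=\gamma_i+T$ and $\lambda(e_*)=a+T$.

For nonzero $c\in\mathbb R_{\ge0}^k$, let $m_c$ be the probability measure proportional to $\sum c_i\#_{O_i}$. The vectors $f(\tau)=(f_i(\tau))_i$ form a compact convex subset of the simplex $\{c\ge0:\sum|O_i|c_i=1\}$. For any other point $c$ of this simplex, strict separation and rational approximation give $s\in\mathbb Z^k$ with $s\cdot c<0<s\cdot f(\tau)$ for all $\tau$.

By compactness there is therefore a finite set $S\subset\mathbb Z^k$, with $\lambda(s)>0$ for $s\in S$, such that
$$s\cdot c\ge0\ \text{ for all }s\in S\quad\Longrightarrow\quad\|m_c-\mu^\tau\|<\varepsilon/2\ \text{ for some }\tau.\tag{4.1}$$
Add to $S$ the elements $e_1,\dots,e_k$, $e_*$ and $\mathbf r(1_G)-e_*$. Their images under $\lambda$ are also positive and nonzero.

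Going far enough along the inductive system in (Q5), we factor $\lambda$ as
$$Z\oplus\mathbb Ze_*\xrightarrow{\psi}\mathbb Z^V\xrightarrow{\eta}\mathcal D.$$
Here $\ker\psi=\ker\lambda$, each $\eta(e_w)>0$, and each coordinate $\psi_w(s)$ is strictly positive for $s\in S$. Put $\psi_{wi}=\psi_w(e_i)$ and $f'_w=\sigma\eta(e_w)$. Then
$$f_i=\sum_w\psi_{wi}f'_w,\qquad g=\sum_w\psi_w(e_*)f'_w,\qquad 0<\psi_w(e_*)<\psi_w(\mathbf r1_G).\tag{4.2}$$
Each vector $(\psi_{wi})_i$ satisfies the hypothesis of (4.1). In Case I, $\psi|_Z$ is split injective, with left inverse $\operatorname{pr}_Z\circ\eta$.

We also choose a retraction $t$ onto $T$. In Case I, take any retraction $t:H'\to T$; one exists because $H'/T$ is free. In Case II, lift each $\eta(e_w)$ to $\gamma'_w\in\Gamma$ and put
$$t(x)=\kappa(x)-\sum_w\psi_w(\mathbf rx)\gamma'_w\qquad(x\in H).$$
This lies in $T$ by (S4).

**Step 2: point evaluations.** Define $y:\mathbb Z^k\to H$ by $y(\mathbf rx)=t(x)-x$ for $x\in H$, and $y(Q)=0$. Fix $o\in V$. By (B2), for all large $N$ there are enlargements of $G$ on $X\sqcup U_i$ with
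$$[U_i]=y(e_i)+N\psi_{oi}1_G.$$
We may assume that each $U_i$ contains a copy of $X$, so that it meets every orbit.

Amalgamate $|O_i|$ copies of the $i$th enlargement, for all $i$. This gives an enlargement $\bar G$ on $X\sqcup\bigsqcup_i(O_i\times U_i)$. Let $F_w$ be the disjoint union of $\psi_{wi}$ copies of each $O_i$, and let $F$ be the finite relation with classes $F_w$, $w\in V$. Put $B=\bar G\sqcup F$. It is a block with $K_0(B)=K_0(G)\oplus\mathbb Z^V$.

The relation $G$ acts on $X$, on the first coordinate of $O_i\times U_i$, and on each $F_w$. This defines a morphism $\iota_0:G\to B$ satisfying (2). Its component in $C^*(\bar G)$ is
$$b\mapsto b\oplus\bigoplus_i\operatorname{ev}_{O_i}(b)\otimes1_{U_i}.$$
So $\iota_0$ induces an isomorphism on $K_1$, and for $x\in H$,
$$\iota_{0*}(x)=\big(t(x)+N\psi_o(\mathbf rx)1_G,\ \psi(\mathbf rx)\big).\tag{4.3}$$

Let $\nu$ be a nonzero finite $\bar G$-invariant measure, scaled so that $\nu(X)=1$. Its image under the anchor is
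$$\nu|_X+\sum_i\big(\langle\nu|_X,y(e_i)\rangle+N\psi_{oi}\big)\#_{O_i}.$$
The pairings $\langle\nu|_X,y(e_i)\rangle$ are bounded independently of $\nu$ and $N$. After normalization, this measure therefore tends to $m_{(\psi_{oi})_i}$ as $N\to\infty$, uniformly in $\nu$. The uniform measure on $F_w$ maps to $m_{(\psi_{wi})_i}$. By (4.1) and convexity of $\{\mu^\tau\}$, condition (3) holds for $\iota_0$ when $N$ is large. Fix such an $N$.

In both cases the new stage will have the orbits $F_w$ with weights $f'_w$. Condition (4) then follows from (4.2): take any continuous $h$ with values in $[0,1]$ that equals $\psi_w(e_*)/|F_w|$ on $F_w$.

**Step 3: conclusion in Case II.** Put $G'=B$, $\iota=\iota_0$, and
$$H'=\{(s+Nz_o1_G,\ z):s\in T,\ z\in\mathbb Z^V\},\qquad
\kappa'(s+Nz_o1_G,\ z)=s+\sum_wz_w\gamma'_w.$$
The rank on $F_w$ is $z_w$, and $B$ inherits (P) from $G$. So (S1)–(S4) hold, using $1_B=\iota_*1_G$ and (4.3).

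Formula (4.3) also gives $\iota_*H\subset H'$ and $\kappa'\iota_*|_H=\kappa$. If $\kappa(x)=0$, then $\lambda(\mathbf rx)=0$. Hence $\psi(\mathbf rx)=0$ and $t(x)=0$, so $\iota_*x=0$. Finally, $a\equiv\sum_w\psi_w(e_*)\gamma'_w\pmod T$, so $a\in\kappa'(H')$.

**Step 4: conclusion in Case I.** The right side of (4.3) makes sense for $x\in H'$. It defines an injection
$$j:H'\to H\oplus\mathbb Z^V=K_0(B).$$
We attach intervals to $B$ to cut its $K_0$-group down to $j(H')$.

Define $\hat\jmath:Z\to\mathbb Z^k\oplus\mathbb Z^V$ by
$$\hat\jmath(z)=\big(\operatorname{pr}_Qz+N\psi_o(z)\,\mathbf r(1_G),\ \psi(z)\big).$$
It is split injective because $\psi|_Z$ is, and $\hat\jmath\,\mathbf r=(\mathbf r\oplus1)j$. Choose a surjection $\hat\delta:\mathbb Z^k\oplus\mathbb Z^V\to\mathbb Z^l$ with kernel $\hat\jmath(Z)$. Put
$$\delta=\hat\delta\circ(\mathbf r\oplus1):K_0(B)\to\mathbb Z^l.$$

*The map $\delta$ is onto, with kernel $j(H')$.* For $q\in Q$, we have $\hat\jmath(q)\equiv(q,0)$ modulo $\mathbf r(H)\oplus\mathbb Z^V$. This gives surjectivity. Clearly $\delta j=0$. If $(\mathbf r\oplus1)\xi=\hat\jmath(z)$, then $\operatorname{pr}_Qz=0$, so $z=\mathbf rx$ for some $x\in H'$. Thus $\xi-j(x)$ lies in $\ker(\mathbf r\oplus1)=T\oplus0=j(T)$.

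Let $\bar O_i$ be the $\bar G$-orbit containing $O_i$. Index the coordinates of $\mathbb Z^k\oplus\mathbb Z^V$ by the orbits $\bar O_i$ and $F_w$. Each of these is, as a $G$-set, a disjoint union of copies of $O_1,\dots,O_k$. The vector of multiplicities of $O_m$ in them is
$$\big(e_m+\mathbf r[U_m],\ \psi(e_m)\big)=\hat\jmath(e_m),$$
since $e_m+\mathbf ry(e_m)=\operatorname{pr}_Qe_m$.

View the $b$th row of $\hat\delta$ as a formal difference $\Xi_b^0-\Xi_b^1$ of nonempty disjoint unions of copies of these orbits. As $\hat\delta\hat\jmath(e_m)=0$ for every $m$, the two unions are isomorphic $G$-sets. Identify both with one finite $G$-set $\Xi_b$.

Give $[0,1]\times\Xi_b$ the relation with classes $\{s\}\times\Xi_b$. Use Lemma 2 to glue its ends to $B$ along $\Xi_b^0$ and $\Xi_b^1$, for $b=1,\dots,l$. Call the result $G'$. It has the required type and satisfies (B1).

The action of $G$ on the second coordinate of $[0,1]\times\Xi_b$ is compatible with $\iota_0$ at both ends. We obtain a morphism $\iota:G\to G'$. Each new orbit is, as a $G$-set, a union of copies of $B$-orbits. So (2) and (3) persist.

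The ideal $\bigoplus_bC_0((0,1),M_{|\Xi_b|})$ gives the exact sequence
$$0\to K_0(G')\to K_0(B)\xrightarrow{\pm\delta}\mathbb Z^l\to K_1(G')\to K_1(B)\to0.$$
Hence $K_1(G')\cong K_1(B)$, and $j^{-1}$ gives an isomorphism $\kappa':K_0(G')\to H'\subset\Gamma$. Under it, $\iota_*$ is the inclusion $H\subset H'$. This proves (1), (S1) and (S4).

The rank on $F_w$ is $\psi_w\mathbf r$. Split injectivity of $H'/T\to Z\to\mathbb Z^V$ gives (S2). The identity $\sum_wf'_w\psi_w\mathbf r=\sigma\lambda\mathbf r=\rho|_{H'}$ gives (S3).

It remains to check (B2). Let $x\in H'$. For large $n$, the class $j(x+nu)=j(x)+n1_B$ equals $[U]$ for an enlargement of $B$. Enlarge every orbit in $\Xi_b^0$ and $\Xi_b^1$ accordingly. Both sets gain the same number of points, because $\delta[U]=0$. Extend their identification to the new points and glue as before. The result is an enlargement of $G'$. The class of its new part maps to $[U]\in K_0(B)$, and so equals $x+nu$. ∎

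### 4.3. Proof of Theorem 5

Choose pairs $(a_n,g_n)$ admissible in Lemma 7 such that the $a_n$ generate $\Gamma$, the $g_n$ separate the points of $\Delta$, and each pair occurs infinitely often.

This is clearly possible in Case I. In Case II, the elements $a$ with $0<\rho(a)<1$ generate $\Gamma$. Indeed, every element is a difference of elements $x$ with $0<\rho(x)<m$ for some $m$. If $\rho(y)$ is close enough to $\rho(x)/m$, then both $y$ and $x-(m-1)y$ have the required form. Their images under $\rho$ separate points by density.

Starting from the first stage, alternate Lemmas 6 and 7. Let $G_n$, $X_n$ and $\mu_n^\tau$ belong to the $n$th stage, before Lemma 6 is applied. Fix a metric on each $X_n$. At step $n$:

- Use Lemma 6, changing the measures by at most $2^{-n}$, to make the image of $\bigcup_iO_i$ be $2^{-n}$-dense in each $X_m$ with $m\le n$. This is possible by (B1).
- In Case II, within the same error, enlarge $H$ to contain the images of the first $n$ elements in fixed enumerations of $K_0(G_1),\dots,K_0(G_n)$.
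- Apply Lemma 7 with $\varepsilon=2^{-n}$ and the pair $(a_n,g_n)$.

Let $G$ be the relation on $X=\varprojlim X_n$ given by Lemma 3, with projections $p_n:X\to X_n$. It has the desired type, and $X$ is infinite. Numbers (1)–(4) below refer to Lemma 7.

*Minimality.* By (2), the image in $X_m$ of any $G$-orbit is $2^{-n}$-dense for all $n\ge m$. So every orbit is dense.

*K-theory.* By (1), $K_1(G)=\Lambda$. Every class in every $K_0(G_n)$ eventually lands in the subgroup $H$ of a later stage. Hence the maps $\kappa$ define a homomorphism $K_0(G)\to\Gamma$ sending $1_G$ to $u$. By (1), it is bijective.

*Traces.* By (4), for fixed $m$ the images of $\mu_n^\tau$ in $X_m$ form a norm Cauchy sequence, uniformly in $\tau$. The limits are compatible invariant measures. They define a trace on $C^*(G)$, and hence a $G$-invariant measure $\mu_\infty^\tau$ with
$$\|p_{n*}\mu_\infty^\tau-\mu_n^\tau\|\le2^{1-n}.$$
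The map $\tau\mapsto\mu_\infty^\tau$ is affine and weak\* continuous.

If $\mu_\infty^\tau=\mu_\infty^{\tau'}$, the functions $h$ in (4) give $|g_n(\tau)-g_n(\tau')|\le2^{1-n}$. Each $g_n$ recurs infinitely often, so $\tau=\tau'$.

If $\nu$ is any $G$-invariant probability measure, then (3) gives $\tau_n$ with $\|p_{n*}(\nu-\mu_\infty^{\tau_n})\|\le2^{2-n}$. So $\nu$ is a weak\* limit of points of the compact image of $\Delta$, and belongs to that image. Thus the trace simplex is $\Delta$.

*Pairing.* Let $x$ lie in the subgroup $H$ of some stage. By (S3), the pairing of $\mu_n^\tau$ with the image of $x$ equals $\rho(\kappa x)(\tau)$ for all later $n$. The same then holds for $\mu_\infty^\tau$. ∎

## 5. Proofs of the main results

### Proof of Theorem A

**Existence.** Apply Theorem 5 to the invariant of $A$. By (Q3), Case II is available when $A$ has real rank zero. The resulting algebra has a trace and belongs to $\mathcal C$ by (Q1). By (Q2), it is isomorphic to $A$. An AF algebra has a tail relation as a model of type $(0,0)$.

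For necessity, let $G$ be a model of $A$. Then $X$ is compact and infinite, and $G$ is minimal. In particular, $X$ has no isolated points.

**Type $(0,0)$ forces AF.** Every compact open subset of $G$ generates a compact open subrelation. So $G$ is an AF relation [GPS, §3].

**Dimension zero forces real rank zero.** Let $U$ be nonempty and clopen, and let $n\ge1$. Orbits meet $U$ in infinite sets, so some nonempty clopen set $V$ has $n$ disjoint translates in $U$. By minimality, the rest of $U$ splits into finitely many clopen sets that can each be translated into $V$. After partitioning $V$, this writes $U$ as a disjoint union of towers, each consisting of at least $n$ mutually equivalent clopen sets.

Given $s\in[0,1]$, select $\lfloor sh\rfloor$ levels from each tower of height $h$. Their union $U'$ satisfies $|\nu(U')-s\nu(U)|\le1/n$ for every invariant probability measure $\nu$. Hence the closure of $\rho(K_0(A))$ contains the real span of the functions $\rho[U]$. This span contains the constants and separates traces, so it is dense in $\operatorname{Aff}\Delta$. Now apply (Q3).

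**Type $(0,1)$ forces torsion-free $K_1$.** This is (Q4).

**Type $(1,0)$ forces torsion-free $K_0$.** The relation $G$ is an increasing union of open, relatively compact subrelations $P$ on $X$. Each has orbits of bounded size. It suffices to show that the ranks separate $K_0(P)$, since this makes $K_0(P)$ torsion-free.

Let $X_{\ge k}$ be the open invariant set of points whose $P$-orbit has at least $k$ elements. Let $I_k$ be the corresponding ideal. On $X_{\ge k}\setminus X_{\ge k+1}$, the orbit map is a $k$-sheeted covering of a locally compact metrizable space $Y_k$ of dimension at most one. The quotient $I_k/I_{k+1}$ is Morita equivalent to $C_0(Y_k)$.

The one-point compactification of $Y_k$ also has dimension at most one. Complex vector bundles over it are therefore determined by their rank functions. So a class in $K_0(I_k)$ with all ranks zero vanishes in $K_0(I_k/I_{k+1})$. It thus comes from a class in $K_0(I_{k+1})$, again with all ranks zero. Since $I_k=0$ for large $k$, the class is zero. ∎

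### Proof of Theorem B

Suppose $\pi:R\to G$ is a factor map with $R$ an AF relation. For compact symmetric $K\subset G$, the set $\pi^{-1}(K)$ is compact, and every $K$-path lifts to a $\pi^{-1}(K)$-path. Hence $\operatorname{dad}G=0$. If also $\dim G^{(0)}\le1$, Theorem A shows that $K_0(A)$ is torsion-free.

Conversely, let $G$ be the model of type $(1,0)$ built in §4.3. We construct a zero-dimensional extension by the usual small-boundary method.

For each $m$, all the measures $p_{m*}\mu_\infty^\tau$ are carried by one countable subset of $X_m$: the union of the images of the chosen finite orbits. Take preimages of balls whose boundary spheres miss these countable sets. We obtain a countable base $(U_j)$ of $X$ whose boundaries are null for every invariant measure.

Let $Z\subset X\times\{0,1\}^{\mathbb N}$ consist of the pairs $(x,b)$ such that $x\in\overline{U_j}$ when $b_j=1$, and $x\notin U_j$ when $b_j=0$. This set is compact. It is zero-dimensional because $b$ determines $x$. The projection $q:Z\to X$ is onto, and is one-to-one over $X\setminus\bigcup_j\partial U_j$.

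Let $\hat X$ be the set of pairs $(x,c)$, where $x\in X$ and $c$ is a section of $q$ over the orbit of $x$. Cover $G$ by open bisections $\alpha_0=\mathrm{id},\alpha_1,\dots$. Topologize $\hat X$ through the injection
$$\hat X\to\prod_i\big(q^{-1}(\operatorname{ran}\alpha_i)\big)^+,\qquad(x,c)\mapsto(c(\alpha_ix))_i.$$
Here $+$ denotes one-point compactification, and undefined values are $\infty$.

Writing $x=q(z_0)$, the image consists of the sequences $(z_i)$ such that:

- $q(z_i)=\alpha_ix$ in $(\operatorname{ran}\alpha_i)^+$ for every $i$;
- $z_i=z_j$ whenever $x$ lies in the open set where $\alpha_i$ and $\alpha_j$ are defined and agree.

These are closed conditions. Thus $\hat X$ is compact, metrizable and zero-dimensional. The relation $G$ acts on it by changing the base point $x$. This action is continuous, because products of the $\alpha_i$ locally agree with members of the family.

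Let $\tilde X\subset\hat X$ be a minimal nonempty closed invariant set, and put $R=G\ltimes\tilde X$. Since $G$ is minimal, $\tilde X\to X$ is onto, and so $R\to G$ is a factor map. By Lemma 1(a), $R$ has type $(0,0)$, so it is a minimal AF relation.

The map $\tilde X\to X$ is one-to-one over the complement of the saturation of $\bigcup_j\partial U_j$. That complement is an invariant Borel set, conull for every invariant measure. So invariant probability measures correspond bijectively under push-forward. By (Q1), restriction of traces is an affine homeomorphism. ∎

### Proof of Corollary C

(1) If $G$ is a model of $A$, then $C(X)$ is a C\*-diagonal with trivial twist. So Theorem A gives the upper bounds. Conversely, every C\*-diagonal comes from a twisted relation [Re], and traces still correspond to invariant measures. The proof that dimension zero forces real rank zero therefore applies unchanged.

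(2) An invariant probability measure on a minimal Cantor relation has full support and no atoms. It therefore maps $H_0$ onto a dense subgroup of $\mathbb R$, which proves necessity.

Conversely, let $\Gamma$ and $\Lambda$ be countable abelian groups, with $\Gamma/\operatorname{Tor}\Gamma$ neither $0$ nor $\mathbb Z$. Embed this quotient as a dense subgroup of $\mathbb R$ containing $1$. Apply Case II of Theorem 5 with $\Delta$ a point.

In a zero-dimensional block, every geometric class is a sum of classes of clopen subsets of $X$. By (B2), clopen sets therefore generate each $K_0(G_n)$, and hence $K_0(G)$. So $H_0(G)\to K_0(G)$ is onto. By (Q4), $H_0(G)\cong\Gamma$ and $H_1(G)\cong\Lambda$. ∎
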